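\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{Ter}{Terminology}
\newtheorem*{Not}{Notation}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{Q}[thm]{Question}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\e{\mathrm{e}}
\def\iu{\mathrm{i}}
\def\dd{\,\mathrm{d}}
\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\pp{\langle p\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Girth and almost $1$-unconditional matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent0pt
\parskip4pt
\maketitle

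\begin{abstract}
\noindent
Neuwirth proved that a set of elementary matrices is $1$-unconditional in the
Schatten class $S^p$, $p$ not an even integer, exactly when its bipartite graph
is a forest. We determine, for an arbitrary set, how close its unconditional
constant $K$ is to $1$. If $0<p<\infty$ is not an even integer, then $1-1/K$ has
the exact order $g^{-p-1}$, where $g$ is the girth. If $p=\infty$, it has the
exact order $g_*^{-2}$, where $g_*$ is the infimum of the number of edges per
independent cycle in a subgraph. We also complete the characterization of the
sets whose span in $S^p$, $1\le p\le\infty$, has the metric unconditional
approximation property.
\end{abstract}

\section{Introduction}

This article is about the following question on the Schatten-von-Neumann class
$S^p$.

\begin{Q}\label{q1}
  The support of a matrix being prescribed, by how much can its norm in $S^p$
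  vary when the signs of its coefficients are changed?
\end{Q}

A support is a subset $I$ of the product $R\times C$ of the sets of rows and of
columns, and may be viewed as a bipartite graph. Let $g$ be its girth, the
length of its shortest cycle. Question~\ref{q1} asks for the \emph{complex
unconditional constant} $K_p(I)$, which is the least $K$ such that
\[
  \|\epsilon*x\|_p\le K\|x\|_p
\]
for all $x$ with finite support in $I$ and all $\epsilon\in\T^I$. Here $*$ is the
entrywise product. Real signs give the constant $K^\R_p(I)$, and matrix-valued
coefficients give the complete constant $K^{cb}_p(I)$, so that
$K_p^\R\le K_p\le K_p^{cb}$.

Neuwirth \cite[Th.~1.4, 1.5, 8.1, 9.1]{N} found when these constants equal $1$.
If $p$ is an even integer, the condition is $g>p$. For every other
$p\in(0,\infty]$, it is $g=\infty$. He also showed that the constants of a single
cycle in $S^1$ and $S^\infty$ equal $\sec(\pi/g)$ \cite[Cor.~7.3]{N}. Sufficient
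conditions for $K_p(I)$ to be finite are given in \cite{H,HNO} for $p>2$, and
follow from the Khinchin inequalities of \cite{PR} for $p<2$. These results do
not tell whether $K_p(I)$ tends to $1$ as $g\to\infty$, and we know of no earlier
result that does. We show that the girth alone determines the order of the
defect, whatever the degrees and the number of cycles.

\begin{thm}\label{A}
  Let $p\in(0,\infty)\setminus\{2,4,6,\dots\}$. There is a constant $M_p$ such
  that every set $I$ satisfies
  \[
    \frac1{M_p\,g^{p+1}}\le1-\frac1{K^\R_p(I)}\le1-\frac1{K_p(I)}
    \le\frac{M_p}{g^{p+1}}.
  \]
\end{thm}

This comes from an estimate that is uniform in $p$ and treats even and other
exponents together. Let $\pp$ be the distance from $p$ to $\{2,4,6,\dots\}$.

\begin{thm}\label{B}
  There is an absolute constant $M$ such that, if $6\le g<\infty$ and
  $0<p<g-2$, then
  \[
    \pp\Bigl(\frac{p+1}{Mg}\Bigr)^{p+1}\le K^\R_p(I)^p-1\le K_p(I)^p-1
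    \le\frac{\pp}{\min(1,g-2-p)}\Bigl(\frac{M(p+1)}{g}\Bigr)^{p+1}.
  \]
\end{thm}

The restrictions $g\ge6$ and $p\le g-2$ cannot be dropped in general
(Example~\ref{range}), and the constants equal $1$ for $p=g-2$. The main work
is the upper bound. For the adjacency matrix of a regular graph, the spectral
distribution is known to be determined up to $O(1/g)$, by orthogonal polynomials
and the boundedness of the Kesten-McKay density \cite{So,Ge}. Our coefficients
are arbitrary and may live on many scales, so no such density is available. We
use instead Anantharaman's version of the Ihara determinant formula \cite{An}.

For the complete constant our result is weaker. We show that $K^{cb}_p(I)-1$
lies between multiples of $g^{-p-1}$ and $g^{-p}$ for large $g$
(Th.~\ref{B} and Prop.~\ref{cb}), and we leave its exact order open.

The operator norm obeys another law. The \emph{cycle rank} $\kappa(J)$ of a
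finite graph $J$ is its number of edges, minus its number of vertices, plus its
number of components. Put
\[
  g_*=\inf\{\#J/\kappa(J):J\subseteq I\text{ finite},\ \kappa(J)\ge1\}\le g.
\]

\begin{thm}\label{C}
  Every set $I$ satisfies
  \[
    \frac{\pi}{20g_*}\le\arccos\frac1{K_\infty^\R(I)}
    \le\arccos\frac1{K_\infty^{cb}(I)}\le\frac{6\pi}{g_*}.
  \]
\end{thm}

This complements the results of Varopoulos \cite{V} and of Davidson and Donsig
\cite{DD}, which describe $K_\infty(I)$ up to a constant factor.

\begin{Q}
  When does the span $S^p_I$ of $I$ have the metric unconditional approximation
  property $(umap)$?
\end{Q}

For even $p$, the answer is \cite[Th.~1.8]{N}. For the other exponents,
\cite[Th.~1.7]{N} gives a necessary condition. We prove that it is sufficient,
also for $p=1$ and $p=\infty$.

\begin{thm}\label{D}
  Let $p\in[1,\infty]\setminus\{2,4,6,\dots\}$. The following are equivalent.
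  \begin{itemize}
  \item[$(a)$] $S^p_I$ has complex $(umap)$.
  \item[$(b)$] $S^p_I$ has real $(umap)$.
  \item[$(c)$] For each row $r$, column $c$ and integer $L$, some finite set of
    edges meets every path of length at most $L$ from $r$ to $c$ in $I$.
  \end{itemize}
\end{thm}

Section~\ref{s2} attaches a scale to each vertex. Section~\ref{s3} deduces the
bound for the complete constant. Section~\ref{s4} expresses the effect of a
change of signs through the eigenvalues of a nonbacktracking matrix, and
Section~\ref{s5} estimates these eigenvalues. Theorems \ref{A} and~\ref{B} are
proved in Section~\ref{s6}, Theorem~\ref{C} in Section~\ref{s7}, and
Theorem~\ref{D} in Section~\ref{s8}. The last section contains examples.

\begin{Ter}
  The \emph{vertices} are the rows and the columns, of which there are at most
  countably many. An \emph{arc} is an oriented edge $e=(u,v)$. Its \emph{head}
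  is $v$ and its reverse is $\bar e=(v,u)$. We write $e\to f$ if $e=(u,v)$ and
  $f=(v,w)$ with $w\ne u$. A walk is \emph{nonbacktracking} if any two
  consecutive arcs are so related. The edges of a closed walk of length less
  than $g$ form a tree, so that the walk reduces to a point by cancelling pairs
  $e\bar e$. Nonbacktracking walks of length less than $g/2$ with a common
  origin have pairwise distinct endpoints.
\end{Ter}

\begin{Not}
  The letter $M$ denotes absolute constants that may change from line to line.
  The circle $\T$ carries its Haar probability, $\Log$ is the principal
  logarithm, $\chi$ denotes indicator functions and $\delta_\alpha$ denotes basis
  vectors. The singular values of $x$ are $s_1(x)\ge s_2(x)\ge\cdots$, and
  $n_x(t)$ is the number of those that exceed $t$. Note that
  \begin{equation}\label{sin}
    \tfrac12\min(1,p)\,\pp\le|\sin(\pi p/2)|\le\tfrac\pi2\min(1,p)\,\pp.
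  \end{equation}

  In the proofs of the upper bounds for finite $p$, we fix $\epsilon\in\T^I$ and
  a nonzero $x$ with finite support in $I$. We work on the finite graph formed
  by this support, with vertex set $V$, and use only that it has no cycle of
  length less than $g$. We put
  $A=\bigl(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\bigr)
  =(a_{vw})_{v,w\in V}$.
\end{Not}

\section{Heavy and light vertices}\label{s2}

In this section and the next, the coefficients of $x$ may be square matrices of
a common size. Diagonal then means block diagonal. The following proposition is
a lower Khinchin inequality for distribution functions; compare \cite{Ca,PR}.

\begin{prp}\label{scale}
  If $g\ge6$, there is a diagonal matrix $\Lambda\ge0$ such that the projections
  $\Pi_t=\chi_{[0,t]}(\Lambda)$ satisfy, for all $t\ge0$,
  \begin{itemize}
  \item[$(a)$] $\bigl((\Pi_tA\Pi_t)^2\bigr)_{vv}\le t^2$ for every $v\in V$;
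  \item[$(b)$] $\tr(1-\Pi_t)\le128\,n_x(t/3)$.
  \end{itemize}
  In particular, $\tr\Lambda^p\le128\cdot3^p\|x\|_p^p$ for $0<p<\infty$.
\end{prp}

\begin{proof}
  Fix $t>0$. Brouwer's theorem provides a diagonal matrix $0<d\le1$ that solves
  the Dyson equation of random matrix theory,
  \[
    d_v=\Bigl(1+(2t)^{-2}\sum_wa_{vw}d_wa_{wv}\Bigr)^{-1}\qquad(v\in V).
  \]
  Let $Q_t=\chi_{[1/2,1]}(d)$. As $Q_t\le2d$, we have
  \begin{equation}\label{Q1}
    \bigl((Q_tAQ_t)^2\bigr)_{vv}\le8t^2(Q_t)_v(d_v^{-1}-1)\le8t^2.
  \end{equation}
  The matrix $H=(2t)^{-1}d^{1/2}Ad^{1/2}$ satisfies $(H^2)_{vv}=1-d_v\le1$. In a
  closed walk $(v,w,u,w',v)$, either $u=v$ or $w=w'$. Therefore
  \[
    (H^4)_{vv}\le\bigl((H^2)_{vv}\bigr)^2+\sum_wH_{vw}(H^2)_{ww}H_{wv}
    \le2(H^2)_{vv}.
  \]
  Let $E=\chi_{(1/2,\infty)}(|H|)$. Its rank is at most $2n_x(t)$ because
  $d\le1$. Let $\xi$ be a unit vector in the kernel of $Q_t$ that is carried by
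  one vertex. Then $m=\langle H^2\xi,\xi\rangle\ge1/2$ and
  \[
    m/2\le m-1/4\le\langle H^2\xi,E\xi\rangle\le\sqrt{2m}\,\|E\xi\|,
  \]
  so that $\|E\xi\|^2\ge1/16$. Summing over an orthonormal basis of such vectors
  gives
  \begin{equation}\label{Q2}
    \tr(1-Q_t)\le32\,n_x(t).
  \end{equation}
  A limit point $Q_0$ of $Q_t$ as $t\to0$ satisfies the bounds \eqref{Q1} and
  \eqref{Q2} with $t=0$.

  It remains to make these projections nested. Let $t_j=s_{2^j}(x)$ for $j\ge0$,
  so that $n_x(t_j)<2^j$. Given $t\ge0$, take the least $j$ with $3t_j\le t$ and
  put $\Pi_t=Q_{t_0}\wedge\dots\wedge Q_{t_j}$. Then $(a)$ follows from
  \eqref{Q1}, because that bound passes to diagonal subprojections. If $j=0$,
  then $\Pi_t=1$. Otherwise $n_x(t/3)\ge2^{j-1}$ and
  $\tr(1-\Pi_t)\le64\cdot2^j$, which gives $(b)$. The family $(\Pi_t)$ is
  increasing and right continuous, so it is the spectral resolution of a
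  diagonal matrix $\Lambda\ge0$.
\end{proof}

\section{The complete unconditional constant}\label{s3}

\begin{prp}\label{cb}
  If $6\le g<\infty$ and $0<p<g-2$, then
  \[
    K^{cb}_p(I)^p-1\le\frac{M\pp}{\min(1,g-2-p)}\Bigl(\frac{M(p+1)}g\Bigr)^p.
  \]
\end{prp}

\begin{proof}
  Let $2k=g-2$ and let $x_t$ be the upper right corner of $\Pi_tA\Pi_t$. We first
  bound the moments of $x_t$ by a truncation argument in the manner of
  \cite{DR}. Form $\tilde x_t$ by tensoring the coefficient of $x_t$ at $q$ with
  $u_q$, where the $u_q$ are the generators of a free group in its regular
  representation. Let $\tau$ be the tensor product of $\tr$ with the canonical
  trace. Since closed walks of length at most $2k$ reduce to a point,
  \begin{equation}\label{mom}
    \|\epsilon*x_t\|_{2j}^{2j}=\|x_t\|_{2j}^{2j}=\tau|\tilde x_t|^{2j}
    \qquad(1\le j\le k).
  \end{equation}
  By \cite[Prop.~1.1]{HP}, any matrices $y_q$ satisfy
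  \[
    \Bigl\|\sum y_q\otimes u_q\Bigr\|^2
    \le4\max\Bigl(\Bigl\|\sum y_q^*y_q\Bigr\|,\Bigl\|\sum y_qy_q^*\Bigr\|\Bigr).
  \]
  Thus $\|\tilde x_s\|\le2s$ by Prop.~\ref{scale}$(a)$. For $s<t$, the support of
  $\tilde x_t-\tilde x_s$ has trace at most $\tr(\Pi_t-\Pi_s)$. Hence
  $\tau\chi_{(2s,\infty)}(|\tilde x_t|)\le\tr(\Pi_t-\Pi_s)$, and by integration
  \begin{equation}\label{mom2}
    \tau|\tilde x_t|^{2k}\le4^k\tr(\Lambda^{2k}\Pi_t).
  \end{equation}

  Let $\Phi(s)=1-2(1-\cos s)/s^2$ and
  $D(\rho)=\tr\Phi(|\epsilon*x|/\rho)-\tr\Phi(|x|/\rho)$. The function $\Phi$
  vanishes at $0$ and has bounded variation on $[0,\infty)$. Replacing $x$ by
  $x_t$ changes $n_x$ and $n_{\epsilon*x}$ by at most $\tr(1-\Pi_t)$, so it
  changes $D(\rho)$ by at most $M\tr(1-\Pi_t)$. Moreover, $\Phi(s)$ differs from
  its Taylor polynomial of degree $2k-2$ by at most
  $2s^{2k}/(2k+2)!\le(\e s/2k)^{2k}$. Take $t=k\rho/\e$. Then \eqref{mom} and
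  \eqref{mom2} yield
  \[
    |D(\rho)|\le M\tr\min\bigl(1,\e\Lambda/(k\rho)\bigr)^{2k}.
  \]
  For $0<p<2$, the Mellin transform of the cosine gives
  \[
    \|\epsilon*x\|_p^p-\|x\|_p^p=\frac{\Gamma(p+3)\sin(\pi p/2)}\pi
    \int_0^\infty D(\rho)\rho^{p-1}\dd\rho.
  \]
  Both sides are holomorphic in the strip $0<\re p<2k$, so they agree there. For
  $0<p<2k$, their modulus is thus at most
  \[
    M\,\Gamma(p+3)\,|\sin(\pi p/2)|\Bigl(\frac1p+\frac1{2k-p}\Bigr)
    \Bigl(\frac\e k\Bigr)^p\tr\Lambda^p.
  \]
  We conclude by \eqref{sin}, Prop.~\ref{scale} and
  $\Gamma(p+3)\le M(M(p+1))^p$.
\end{proof}

\section{A nonbacktracking matrix}\label{s4}

From now on the coefficients of $x$ are scalars. For $\re\lambda>0$, put
\[
  \Delta(\lambda)=\sum_j\Log\Bigl(1+\frac{s_j(\epsilon*x)^2}{\lambda^2}\Bigr)
  -\sum_j\Log\Bigl(1+\frac{s_j(x)^2}{\lambda^2}\Bigr).
\]
The nonbacktracking walks that begin with a given arc $e$ form a tree with root
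$e$. Let $T_e$ be its adjacency operator, in which the extension of a walk by an
arc $f$ has weight $|a_f|$. This operator is bounded and selfadjoint. Let $h_e$
be the diagonal coefficient of $(\lambda+\iu T_e)^{-1}$ at the root. Then $h_e$
is continuous in $\lambda$, $\re h_e>0$ and $|h_e|\le1/\re\lambda$. The Schur
complement formula gives
\begin{equation}\label{cav}
  h_e^{-1}=\lambda+\sum_{f:e\to f}|a_f|^2h_f.
\end{equation}
Put $\zeta_{vw}=-\iu h_{vw}a_{wv}$. Let $B$ be the matrix indexed by the arcs
with $B_{fe}=\zeta_f$ if $e\to f$, and $B_{fe}=0$ otherwise. Let $B^\epsilon$ be
the matrix obtained in the same way from $\epsilon*x$. The numbers $h_e$ are the
same for both.

Part $(a)$ below is Anantharaman's formula \cite{An}; we include a proof because
our weights are complex. Part $(b)$ allows us to take its logarithm without an
ambiguity of $2\pi\iu\Z$.

\begin{prp}\label{ihara}
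  Let $\re\lambda>0$.
  \begin{itemize}
  \item[$(a)$] $\det(1-B)=Z\det(\lambda+\iu A)$, where $Z\ne0$ depends only on
    $\lambda$ and on the moduli of the coefficients of $x$.
  \item[$(b)$] $B$ has no eigenvalue in $[1,\infty)$.
  \item[$(c)$] If $\beta_j$ and $\beta_j^\epsilon$ are the eigenvalues of $B$ and
    $B^\epsilon$, with algebraic multiplicity, then
    $\Delta(\lambda)=\sum_j\Log(1-\beta^\epsilon_j)-\sum_j\Log(1-\beta_j)$.
  \end{itemize}
\end{prp}

\begin{proof}
  $(a)$. Let $\Sigma$ be the diagonal matrix with entries
  $\Sigma_v=\lambda+\sum_w|a_{vw}|^2h_{vw}$. They have positive real part, and
  by \eqref{cav}
  \begin{equation}\label{Sig}
    \Sigma_v=h_{wv}^{-1}+|a_{vw}|^2h_{vw}
    \quad\text{for every neighbour $w$ of $v$}.
  \end{equation}
  For functions $\phi$ on the arcs and $\psi$ on the vertices, define
  \begin{align*}
    (S\phi)_v&=\textstyle\sum_w\phi_{wv},&
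    (T\psi)_{vw}&=\zeta_{vw}\psi_v,\\
    (L\phi)_v&=\textstyle\sum_w(h_{wv}^{-1}\phi_{wv}+\iu a_{vw}\phi_{vw}),&
    (J\phi)_{vw}&=\zeta_{vw}\phi_{wv}.
  \end{align*}
  Then $B=TS-J$, $LT=\Sigma-(\lambda+\iu A)$ and, by \eqref{Sig},
  $L(1+J)=\Sigma S$. The determinant of $1+J$ is the product over the edges of
  $1+|a_{vw}|^2h_{vw}h_{wv}=h_{wv}\Sigma_v\ne0$. Hence
  \[
    \det(1-B)=\det(1+J)\det\bigl(1-S(1+J)^{-1}T\bigr)
    =\frac{\det(1+J)}{\det\Sigma}\det(\lambda+\iu A).
  \]

  $(b)$. By $(a)$, $1$ is not an eigenvalue. Suppose that $\phi=tB\phi$ with
  $0<t<1$. Put $\psi=S\phi$ and $y_{vw}=\psi_v-\phi_{wv}$, so that
  $\phi_{vw}=t\zeta_{vw}y_{vw}$. By \eqref{Sig},
  \[
    \lambda\psi_v=\sum_w\bigl(h_{wv}^{-1}\phi_{wv}-|a_{vw}|^2h_{vw}y_{vw}\bigr)
    =-\iu\sum_wa_{vw}(ty_{wv}+\zeta_{vw}y_{vw}).
  \]
  Multiply by $\overline{\psi_v}$, sum over $v$ and take real parts. For a given
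  edge $\{v,w\}$, write $y=y_{vw}$, $z=y_{wv}$, $y'=\zeta_{vw}y$ and
  $z'=\zeta_{wv}z$. Then $\psi_v=y+tz'$ and $\psi_w=z+ty'$, so this edge
  contributes
  \begin{multline*}
    \im\Bigl(a_{vw}\bigl[(tz+y')\overline{(y+tz')}
      -(z+ty')\overline{(ty+z')}\bigr]\Bigr)
    =(1-t^2)\im\bigl(a_{vw}[y'\bar y-z\overline{z'}]\bigr)\\
    =-(1-t^2)|a_{vw}|^2\bigl(|y|^2\re h_{vw}+|z|^2\re h_{wv}\bigr).
  \end{multline*}
  These contributions add up to $\|\psi\|^2\re\lambda\ge0$. So all the $y_{vw}$
  vanish, and $\phi=0$.

  $(c)$. Both sides have the same exponential by $(a)$. They are continuous on
  the half-plane by $(b)$, and they tend to $0$ as $\lambda\to+\infty$.
\end{proof}

\section{Eigenvalues near $1$}\label{s5}

In this section, $g\ge72$, $\ell=\lfloor g/12\rfloor$ and $\eta=\re\lambda>0$. We
detect the eigenvalues of $B$ near $1$ with the Fej\'er type polynomial
\[
  P(z)=z^\ell\Bigl(\frac{1+z+\dots+z^{\ell-1}}\ell\Bigr)^2
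  =\sum_{n=\ell}^{3\ell-2}p_nz^n.
\]
It satisfies $P(1)=1$ and $\int_\T|P(\rho\xi)|\dd\xi\le\rho^\ell/\ell$ for
$0<\rho\le1$. The numbers $\Lambda_v$ are those of Prop.~\ref{scale}. Below, a
term with $\Lambda_v=0$ is read as $0$.

\begin{prp}\label{key}
  For $0<\rho\le1$,
  \[
    \sum_j|P(\rho\beta_j)|^2\le\frac{M\rho^{2\ell}}\ell
    \sum_{v\in V}\Bigl(1+\frac\eta{\Lambda_v}\Bigr)^{-\ell/8}.
  \]
\end{prp}

The plan is to factor $P(\rho B)$ through the vertices where $\Lambda_v$ is
large, and then to exchange the two factors as in the Birman-Schwinger
principle. The first step is an estimate of Combes-Thomas type.

\begin{proof}
  \emph{Step 1: damping.} Put $\omega_e=\re h_e^{-1}-\eta/2>0$ and
  $b_f=\omega_f^{1/2}\zeta_f$. Since
  $|\zeta_f|^2\re h_f^{-1}=|a_f|^2\re h_f$, we have $|b_f|^2\le|a_f||\zeta_f|$,
  and the real part of \eqref{cav} reads
  \begin{equation}\label{flux}
    \omega_e=\sum_{f:e\to f}|b_f|^2
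    +\frac\eta2\Bigl(1+\sum_{f:e\to f}|\zeta_f|^2\Bigr).
  \end{equation}
  The matrix $B$ is similar to the matrix $B_0$ with entries
  $b_f\omega_e^{-1/2}$ for $e\to f$. By \eqref{flux}, the columns of $B_0$ have
  norm at most $1$.

  Define $\sigma_v\in(0,\infty]$ by $\e^{2\sigma_v}=1+\eta/\Lambda_v$. For
  $\sigma>0$, form $B_\sigma$ by multiplying each column of $B_0$ whose arc has
  head $v$ by
  \[
    d_v(\sigma)=\exp\bigl(-(4\sigma-2\sigma_v)_+\bigr).
  \]
  Let $W_\sigma$ be the matrix with entries $|(B_\sigma)_{fe}|^2$. We claim that
  \begin{equation}\label{decay}
    \text{the column sums of $W_\sigma^j$ are at most $\e^{2\sigma(1-j)}$}
    \qquad(j\ge0).
  \end{equation}
  Let $t=\eta/(\e^{2\sigma}-1)$. Call an arc \emph{light} if its head $v$
  satisfies $\Lambda_v\le t$, that is $\sigma_v\ge\sigma$, and \emph{heavy}
  otherwise. If $e$ is light, Prop.~\ref{scale}$(a)$ gives
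  \[
    (\e^{2\sigma}-1)\sum_{\substack{f:e\to f\\f\text{ light}}}|b_f|^2
    \le\eta\sum_{\substack{f:e\to f\\f\text{ light}}}\frac{|a_f|}t|\zeta_f|
    \le\frac\eta2\Bigl(1+\sum_{f:e\to f}|\zeta_f|^2\Bigr).
  \]
  Put $\gamma_e=\e^{2\sigma}$ if $e$ is light and $\gamma_e=1$ if $e$ is heavy.
  Then
  \[
    \sum_f\gamma_f(W_\sigma)_{fe}\le\e^{-2\sigma}\gamma_e.
  \]
  For light $e$, this follows from the previous inequality and \eqref{flux}. For
  heavy $e$, it follows from $d_v(\sigma)^2\le\e^{-4\sigma}$. Iteration proves
  \eqref{decay}. In particular $B_\sigma^2\to0$, and so $P(\rho B_\sigma)\to0$,
  as $\sigma\to\infty$.

  \emph{Step 2: a factorization at each vertex.} This step makes the estimate
  independent of the degrees. Let $X$ be the disjoint union of $V$ and of the set
  of arcs. Let $X_v\subseteq X$ consist of $v$ and of the arcs with head $v$.
  Among these arcs, choose one, $e_v$, for which $|b_{\bar e}|$ is maximal. Let
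  $m_v^2=\sum_w|b_{vw}|^2$. For the arcs $e\ne e_v$ in $X_v$, \eqref{flux} gives
  $\omega_e\ge m_v^2-|b_{\bar e}|^2\ge m_v^2/2$.

  Define an operator $O$ from $\ell^2_X$ to the functions on the arcs by
  \[
    O\delta_v=\sum_w\frac{b_{vw}}{m_v}\delta_{(v,w)},\qquad
    O\delta_{e_v}=B_0\delta_{e_v}-O\delta_v,\qquad
    O\delta_e=-\frac{b_{\bar e}}{m_v}\delta_{\bar e}
  \]
  for the other arcs $e\in X_v$. Define $N$ in the opposite direction by
  $N\delta_e=\nu_e(\delta_v+\delta_e)$ for $e\in X_v$, where $\nu_{e_v}=1$ and
  $\nu_e=m_v\omega_e^{-1/2}\le\sqrt2$ otherwise. Let $D_\sigma$ be the
  multiplication by $d_v(\sigma)$ on $X_v$. Then
  \begin{equation}\label{fact}
    B_\sigma=OD_\sigma N,\qquad\|N\delta_e\|\le2,\qquad
    \sum_{\alpha\in X_v}\|O\delta_\alpha\|^2\le6.
  \end{equation}
  Furthermore, $O\delta_\alpha$ is carried by the arcs leaving $v$ if
  $\alpha\in X_v$.

  \emph{Step 3: orthogonality.} Let $\alpha\in X_v$ and $0\le j,k\le3\ell-3$.
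  The vector $NB_{\sigma'}^kB_\sigma^jO\delta_\alpha$ is a sum over the
  nonbacktracking walks of length $j+k+1<g/2$ that start at $v$. The term of a
  walk that ends at $w$ is carried by $X_w$. As the endpoints are distinct,
  \eqref{decay} and \eqref{fact} give
  \[
    \|NB_{\sigma'}^kB_\sigma^jO\delta_\alpha\|
    \le2\,\e^{\sigma'(1-k)}\e^{\sigma(1-j)}\|O\delta_\alpha\|.
  \]
  For the same reason, vectors with different values of $j+k$ are orthogonal.
  For $\xi\in\T$, put
  \[
    G_{\sigma,\xi}=\e^{-\sigma}\sum_{j=0}^{3\ell-3}(\bar\xi\e^\sigma B_\sigma)^j.
  \]
  These matrices are bounded uniformly in $(\sigma,\xi)$ by \eqref{decay}, and
  \[
    \|NG_{\sigma',\xi'}G_{\sigma,\xi}O\delta_\alpha\|^2
    \le4\cdot6\ell\,(3\ell)^2\|O\delta_\alpha\|^2.
  \]
  The function $d_v$ is $4$-Lipschitz, and constant on $[0,\sigma_v/2]$. So, if
  a dot denotes the derivative in $\sigma$, we have for almost every $\sigma$
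  \begin{equation}\label{HS}
    \|NG_{\sigma',\xi'}G_{\sigma,\xi}O\dot D_\sigma\|_2^2
    \le M\ell^3\,\#\{v:\sigma_v<2\sigma\}.
  \end{equation}

  \emph{Step 4: exchanging the factors.} Since
  $p_n\rho^n=\e^{n\sigma}\int_\T P(\rho\e^{-\sigma}\xi)\bar\xi^n\dd\xi$,
  \begin{align*}
    P(\rho B_0)&=-\int_0^\infty\sum_{j,k=0}^{3\ell-3}p_{j+k+1}\rho^{j+k+1}
      B_\sigma^j\dot B_\sigma B_\sigma^k\dd\sigma\\
    &=-\int_0^\infty\!\!\int_\T\e^{3\sigma}\bar\xi P(\rho\e^{-\sigma}\xi)\,
      (G_{\sigma,\xi}O\dot D_\sigma)(NG_{\sigma,\xi})\dd\xi\dd\sigma.
  \end{align*}
  Let $\mu$ be the measure
  $\e^{3\sigma}|P(\rho\e^{-\sigma}\xi)|\dd\xi\dd\sigma$. Because $\ell\ge6$, its
  marginal in $\sigma$ has density at most
  $\ell^{-1}\rho^\ell\e^{-\ell\sigma/2}$. The formula above writes
  $P(\rho B_0)=U_1U_2$. Here $U_2$ maps $\phi$ to the element
  $(\sigma,\xi)\mapsto NG_{\sigma,\xi}\phi$ of $L^2(\mu;\ell^2_X)$, and $U_1$
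  integrates against a unimodular multiple of $G_{\sigma,\xi}O\dot D_\sigma$.

  The operators $U_1U_2$ and $U_2U_1$ have the same nonzero eigenvalues, with the
  same algebraic multiplicities. The second is an integral operator whose kernel
  is estimated by \eqref{HS}. By the Schur-Weyl inequality,
  \[
    \sum_j|P(\rho\beta_j)|^2\le\|U_2U_1\|_2^2
    \le M\ell\rho^{2\ell}\int_0^\infty\e^{-\ell\sigma'/2}\dd\sigma'\,
    \sum_v\int_{\sigma_v/2}^\infty\e^{-\ell\sigma/2}\dd\sigma.
  \]
  This is the claim, because
  $\e^{-\ell\sigma_v/4}=(1+\eta/\Lambda_v)^{-\ell/8}$.
\end{proof}

The next lemma is in the spirit of the Erd\H os-Tur\'an inequality. It would fail
for the real part of the logarithm, which is why we need nonreal $\lambda$.

\begin{lem}\label{arg}
  There is a polynomial $q$ of degree less than $6\ell$ such that $q(0)=0$ and,
  for every $z\in\C\setminus[1,\infty)$,
  \[
    \bigl|\im\bigl(\Log(1-z)+q(z)\bigr)\bigr|
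    \le M\ell\int_0^1|P(\rho z)|^2\frac{\dd\rho}\rho.
  \]
\end{lem}

\begin{proof}
  Take $q'=(1-P^2)/(1-z)$, so that
  \[
    \Log(1-z)+q(z)=-\int_{[0,z]}\frac{P(y)^2}{1-y}\dd y.
  \]
  For $|y|\le1+1/\ell$ we have $|P(y)|\le\e^3$ and $|P'(y)|\le3\e^3\ell$. Let
  $\theta=1/(300\ell)$. If $|1-y|\le2\theta$, it follows that $|P(y)|\ge1/2$ and
  $|P(y)^2-1|\le M\ell|1-y|$.

  On the part of $[0,z]$ where $|1-y|>\theta$, we have $|y/(1-y)|\le301\ell$. So
  this part obeys the stated bound.

  The remaining part is a segment that avoids $1$. The imaginary part of its
  contribution has modulus at most $\pi+2M\ell\theta$, an absolute constant. If
  this segment is not empty, then $[0,z]$ crosses the annulus
  $\theta\le|1-y|\le2\theta$. In that case
  $\ell\int_0^1|P(\rho z)|^2\dd\rho/\rho\ge\ell\theta/8=1/2400$, so this part
  obeys the bound too.
\end{proof}

\begin{thm}\label{Delta}
  If $g\ge72$ and $\re\lambda>0$, then
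  \[
    |\im\Delta(\lambda)|\le\frac Mg\sum_{v\in V}
    \Bigl(1+\frac{\re\lambda}{\Lambda_v}\Bigr)^{-g/200}.
  \]
\end{thm}

\begin{proof}
  There is no closed nonbacktracking walk of length $k$ if $1\le k<g$. So
  $\sum_jq(\beta_j)=\tr q(B)=0$. By Lemma~\ref{arg} and Prop.~\ref{key},
  \[
    \Bigl|\im\sum_j\Log(1-\beta_j)\Bigr|\le M\int_0^1\rho^{2\ell-1}\dd\rho\,
    \sum_v\Bigl(1+\frac\eta{\Lambda_v}\Bigr)^{-\ell/8}.
  \]
  We have used $\Lambda$ only through Prop.~\ref{scale}$(a)$, which does not
  depend on signs. So the same bound holds for $B^\epsilon$. Apply
  Prop.~\ref{ihara}$(c)$ and $\ell\ge g/24$.
\end{proof}

Let us record a consequence for the whole distribution of singular values.

\begin{cor}
  If $g\ge6$, then $|n_{\epsilon*x}(t)-n_x(t)|\le M\rank(x)/g$ for all $t\ge0$.
\end{cor}

\begin{proof}
  At most $128\rank x$ of the $\Lambda_v$ are nonzero, and every edge contains
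  one of the corresponding vertices. So $\rank(\epsilon*x)\le128\rank x$, which
  settles the case $g<72$. Otherwise, let $t>0$ be a singular value of neither
  matrix. As $\lambda\to\iu t$, $\im\Delta(\lambda)$ tends to
  $-\pi(n_{\epsilon*x}(t)-n_x(t))$. Use Th.~\ref{Delta} and right continuity.
\end{proof}

\section{The unconditional constant in $S^p$, $p$ finite}\label{s6}

\begin{proof}[Proof of Theorem~\ref{B}]
  \emph{Upper bound.} If $g<400(p+1)$, it follows from Prop.~\ref{cb}. Suppose
  that $g\ge400(p+1)$, and let $0<\theta\le\pi/4$. For $0<p<2$ and $\re s>0$,
  \[
    \int_0^\infty\Log(1+s^2/\rho^2)\,p\rho^{p-1}\dd\rho
    =\frac{\pi s^p}{\sin(\pi p/2)}.
  \]
  Therefore
  \begin{equation}\label{mellin}
    \e^{-\iu p\theta}\bigl(\|\epsilon*x\|_p^p-\|x\|_p^p\bigr)
    =\frac{\sin(\pi p/2)}\pi\int_0^\infty
    \Delta(\rho\e^{\iu\theta})\,p\rho^{p-1}\dd\rho.
  \end{equation}
  As $\|\epsilon*x\|_{2j}=\|x\|_{2j}$ for $2j<g$, the function
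  $\Delta(\rho\e^{\iu\theta})$ is $O(\rho^{-g})$ at infinity. It is
  $O(|\log\rho|)$ at $0$. So \eqref{mellin} extends analytically to $0<p<g$.

  Now choose $\theta=\pi/(4\max(1,p))$, so that $\sin p\theta\ge\min(1,p)/2$ and
  $\cos\theta\ge1/2$. Put $m=g/200\ge2p$. We take imaginary parts in
  \eqref{mellin}, and use \eqref{sin} and Th.~\ref{Delta}:
  \[
    \bigl|\|\epsilon*x\|_p^p-\|x\|_p^p\bigr|
    \le\frac{M\pp}g\sum_v(2\Lambda_v)^p\int_0^\infty(1+u)^{-m}pu^{p-1}\dd u.
  \]
  The last integral equals
  \[
    m\int_0^\infty(\e^y-1)^p\e^{-my}\dd y
    \le m\int_0^\infty y^p\e^{-my/2}\dd y=2\,\Gamma(p+1)(2/m)^p.
  \]
  Since $\Gamma(p+1)\le(p+1)^p$ and $\sum\Lambda_v^p\le128\cdot3^p\|x\|_p^p$, the
  upper bound follows.

  \emph{Lower bound.} Let $g=2s$. As in \cite[\S\,7]{N}, a cycle of length $g$
  supports the matrix $1-U$, where $U$ is the cyclic shift of order $s$. Changing
  one sign turns $U$ into a unitary whose eigenvalues are the $s$th roots of
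  $-1$. The $p$th powers of the two norms are thus
  \[
    T_\pm=\sum_{z^s=\pm1}F(z)\le2^ps,\qquad\text{where }F(z)=|1-z|^p.
  \]
  For $k>p/2$, the Fourier coefficients of $F$ are given by the classical beta
  integral
  \[
    \hat F(\pm k)=-\frac{\sin(\pi p/2)}\pi
    \int_0^\infty\e^{-ky}\bigl(2\sinh(y/2)\bigr)^p\dd y.
  \]
  They are summable and have a common sign, and the integral is at least
  $\Gamma(p+1)k^{-p-1}$. As $T_+-T_-=4s\sum_{j=1,3,5,\dots}\hat F(js)$, we get
  \[
    K_p^\R(I)^p-1\ge\frac{|T_+-T_-|}{2^ps}
    \ge\frac8\pi\,|\sin(\pi p/2)|\,\frac{\Gamma(p+1)}{g^{p+1}}
    \sum_{j=1,3,5,\dots}j^{-p-1}.
  \]
  The sum is at least $1/(2\min(1,p))$, and
  $\Gamma(p+1)\ge((p+1)/2\e)^{p+1}$. We conclude by \eqref{sin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
  If $g=\infty$, the constants equal $1$ by \cite[Th.~8.1]{N}. If
  $\max(6,p+3)\le g<\infty$, apply Theorem~\ref{B}. Finitely many values of $g$
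  remain. For them the upper bound is trivial, and the lower bound holds because
  a cycle is not real $1$-unconditional in $S^p$ \cite[Cor.~7.3]{N}.
\end{proof}

\section{The unconditional constant in $S^\infty$}\label{s7}

We use the following theorem of Paulsen, Power and Smith \cite[Th.~3.2]{PPS};
see also \cite[Prop.~2.1]{N}. Let $J$ be finite. A Schur multiplier $\varphi$ has
norm at most $1$ on $S_J^\infty$ if and only if
$\varphi_{rc}=\langle\xi_c,\xi_r\rangle$ on $J$ for some vectors $\xi_v$ in the
unit ball of a Hilbert space. It is then completely contractive on every
$S^p_J$. By adding orthogonal components, we may take the $\xi_v$ to be unit
vectors.

\begin{proof}[Proof of Theorem~\ref{C}]
  Call \emph{core} a finite connected subgraph of $I$ whose degrees are all at
  least $2$. The infimum that defines $g_*$ may be taken over cores, as one sees
  by passing to a component and pruning leaves. A \emph{thread} is a path,
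  possibly closed, whose inner vertices have degree $2$. A core $J$ that is not
  a cycle splits into $m$ threads that join its $n\ge1$ vertices of degree at
  least $3$. Then $3n\le2m$ and $\kappa(J)=m-n+1$, so that
  \begin{equation}\label{thr}
    \kappa(J)\le m\le3\kappa(J).
  \end{equation}
  We regard a cycle as a single thread, so that \eqref{thr} still holds.

  \emph{Lower bound.} We claim that each core $J$ carries real signs $\epsilon$
  with this property: for every choice of real signs $z_v$, there are at least
  $m/20$ edges with $\epsilon_{rc}\ne z_rz_c$. For a cycle, take signs whose
  product is $-1$.

  Otherwise, consider the products of the $z_rz_c$ along the $m$ threads. They
  depend only on $n$ of the $z_v$, so they form at most $2^{2m/3}$ points of
  $\{-1,1\}^m$. A Hamming ball of radius $m/20$ has at most $2^{0.29m}$ points.
  Hence some point of $\{-1,1\}^m$ is at distance more than $m/20$ from all of
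  them. Any $\epsilon$ with these products along the threads proves the claim.

  Let $\cos\theta=1/K_\infty^\R(I)$. There are unit vectors with
  $\langle\xi_c,\xi_r\rangle=\epsilon_{rc}\cos\theta$ on $J$, and we may view them
  in a real Euclidean space. Following Goemans and Williamson \cite{GW}, let
  $z_v$ be the sign of the scalar product of $\xi_v$ with a standard Gaussian
  vector. Then $\epsilon_{rc}\ne z_rz_c$ with probability $\theta/\pi$. So
  $\#J\,\theta/\pi\ge m/20\ge\kappa(J)/20$.

  \emph{Upper bound.} We may suppose that $12\le g_*<\infty$. Let
  $L=2\lfloor g_*/6\rfloor$, so that $g_*/6\le L\le g_*/3$. It suffices to find,
  for each finite $J\subseteq I$ and $\epsilon\in\T^J$, unit vectors of $\ell^2$
  such that
  \[
    \langle\xi_c,\xi_r\rangle=\epsilon_{rc}\cos(\pi/L)\qquad((r,c)\in J).
  \]
  We use induction on $\#J$ and remove threads, a device familiar from the
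  colouring of sparse graphs \cite{GGH}. If $J$ has a leaf, the vector of the
  leaf can be chosen last.

  Otherwise the components of $J$ are cores. By \eqref{thr}, $J$ contains a
  thread $(v_0,\dots,v_L)$. Remove its edges and its inner vertices, and choose
  vectors for the remaining vertices by induction. Choose $z_0,\dots,z_L\in\T$ so
  that $\epsilon_{rc}=z_j\bar z_k$ on each edge of the thread, where $c=v_j$ and
  $r=v_k$. Let $\xi$ be a unit vector orthogonal to $\xi_{v_0}$ and $\xi_{v_L}$.
  Join $\bar z_0\xi_{v_0}$ to $\xi$, and then $\xi$ to $\bar z_L\xi_{v_L}$, by two
  quarter circles. Cut this curve into $L$ arcs of length $\pi/L$ at the points
  $\xi'_0,\dots,\xi'_L$. As $L$ is even, the vectors $\xi_{v_j}=z_j\xi'_j$ are as
  required.
\end{proof}

\section{The metric unconditional approximation property}\label{s8}

A separable Banach space has complex $(umap)$ if and only if it carries finite
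rank operators $T_k$ that converge strongly to the identity and satisfy
\[
  \sup_{\epsilon\in\T}\|1+(\epsilon-1)T_k\|\longrightarrow1.
\]
Real $(umap)$ corresponds to $\epsilon=\pm1$. This criterion is due to Casazza and
Kalton and to Godefroy, Kalton and Saphar; see \cite[Def.~10.1]{N}.

\begin{proof}[Proof of Theorem~\ref{D}]
  $(a)\Rightarrow(b)$ is clear, and $(b)\Rightarrow(c)$ is \cite[Th.~1.7]{N}.

  $(c)\Rightarrow(a)$. Let $Q_0$ be a nonempty finite rectangle and let $L\ge2$.
  By $(c)$, there are finite rectangles $Q_0\subseteq Q_1\subseteq\dots\subseteq
  Q_L$, with $Q_j=R_j\times C_j$, such that $R_j$ and $C_j$ are at distance at
  least $L$ in $I\setminus Q_{j+1}$. The Schur multiplier
  \[
    \varphi=\frac1L\sum_{j=0}^{L-1}\chi_{Q_j}
  \]
  is contractive, has finite support and equals $1$ on $Q_0$. We shall prove
  that, on $S^\infty_I$ and hence on $S^p_I$,
  \begin{equation}\label{um}
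    \|1+(\epsilon-1)\varphi\|\le1+2\pi/L+12/\sqrt L\qquad(\epsilon\in\T).
  \end{equation}
  Letting $Q_0$ exhaust $R\times C$ and $L\to\infty$ then yields $(a)$.

  Choose $z\in\T$ with $z^L=\epsilon$ and $|1-z|\le\pi/L$. Let $\nu_j(v)$ be the
  minimum of $L$ and of the distance from $v$ to $C_j$ in $I\setminus Q_{j+1}$.
  Let $k_j(r,c)=\nu_j(r)-\nu_j(c)$, and put
  \[
    \psi_j=z^{k_j}+(1-z)\chi_{\{k_j=1\}}+(1-\bar z)\chi_{\{k_j=-1\}}.
  \]
  The multipliers $\xi^{k_j}$, $\xi\in\T$, are isometries of $S^\infty$, and
  $\chi_{\{k_j=\pm1\}}=\int_\T\xi^{k_j\mp1}\dd\xi$. So $\|\psi_j\|\le1+2\pi/L$. On
  $Q_j$ we have $k_j=L$ and $\psi_j=\epsilon$. On $I\setminus Q_{j+1}$ we have
  $|k_j|\le1$ and $\psi_j=1$. Therefore, on $I$,
  \[
    1+(\epsilon-1)\varphi=\frac1L\sum_{j=0}^{L-1}\psi_j
    -\frac1L\sum_{j=0}^{L-1}(\psi_j-1)\chi_{Q_{j+1}\setminus Q_j}.
  \]
  Split $Q_{j+1}\setminus Q_j$ into the rectangles
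  $(R_{j+1}\setminus R_j)\times C_{j+1}$ and $R_j\times(C_{j+1}\setminus C_j)$.
  The restriction of $\psi_j-1$ to either has norm at most $6$. As $j$ varies,
  the rectangles of the first kind have disjoint rows, and those of the second
  kind have disjoint columns. A sum of $L$ contractions with disjoint rows, or
  with disjoint columns, has operator norm at most $\sqrt L$. So the last sum is
  a multiplier of norm at most $12\sqrt L$, which proves \eqref{um}.
\end{proof}

\section{Examples}

\begin{exa}\label{range}
  The girth does not bound $K_p(I)$ when $g=4$ and $p\ne2$. Indeed, the
  $n\times n$ matrix of ones and the Fourier matrix have norms $n$ and
  $n^{1/2+1/p}$.

  Nor does it when $g\in\{6,8,12\}$ and $p>g-2$. Generalized polygons provide
  $d$-regular graphs of girth $g$ with $n\sim d^{g/2-1}$ rows, for arbitrarily
  large $d$. Then $\|\chi_I\|_p\ge d$, while the noncommutative Khinchin
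  inequality gives signs with
  $\|\epsilon*\chi_I\|_p=O(n^{1/p}d^{1/2})=o(d)$. This is the density
  obstruction of \cite{HNO}.
\end{exa}

\begin{exa}
  Finite $3$-regular bipartite graphs have $g_*\le3$, and their girth may be
  arbitrarily large. As it grows, their complete unconditional constants tend to
  $1$ in $S^p$ for every finite $p$, in particular in $S^1$. In $S^\infty$ they
  remain at least $\sec(\pi/60)$. For a single cycle, by contrast, the constants
  in $S^1$ and $S^\infty$ coincide.
\end{exa}

\begin{exa}
  Let $0<p<\infty$ not be an even integer. A $1$-unconditional set of entries of
  an $n\times n$ matrix is a forest, so it has at most $2n-1$ elements. For fixed
  $g\ge6$ and large $n$, the largest set of girth at least $g$ has between
  $n^{1+1/g}$ and $n^{1+4/g}$ elements, by Erd\H os' random construction and the
  Moore bound. Let $\delta>0$ be small and $n$ large in terms of $\delta$. By
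  Theorem~\ref{A}, the largest set with $K_p(I)\le1+\delta$ then has
  $n^{1+\alpha}$ elements, where $\alpha$ is comparable to $\delta^{1/(p+1)}$
  with constants that depend only on $p$.
\end{exa}

\end{document}
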